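\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\On{\mathrm{On}}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-existence of the thermodynamic limit for Yang--Lee and Fisher zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the partition function zeros of a lattice system with a finite range pair interaction and free boundary need not have a limiting distribution. This happens for the Fisher zeros of the square lattice Ising ferromagnet whenever its two couplings differ, and for the Yang--Lee zeros of a periodic lattice gas. In both cases the partition function per site fails to converge on a set of complex parameters of positive area.
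\end{abstract}

\section{Introduction}

The theory of C.~N.~Yang and T.~D.~Lee \cite{YL52}, \cite{LY52} describes phase transitions through the zeros of the partition function in the complex activity plane. M.~E.~Fisher \cite{Fi65} carried this idea over to complex temperatures. If $f_\Lambda$ is the partition function of a finite region $\Lambda$, regarded as an entire function of one of these parameters, the basic objects are
$$
u_\Lambda:=\frac1{|\Lambda|}\log|f_\Lambda|,\qquad
\nu_\Lambda:=\frac1{2\pi}\Delta u_\Lambda .
$$
The measure $\nu_\Lambda$ gives mass $|\Lambda|^{-1}$ to each zero. At physical values of the parameter, $u_\Lambda$ has the same limit along all van Hove sequences, that is, sequences of regions whose boundary is negligible compared to their volume. Applications usually take for granted that $\nu_\Lambda$ has such a limit too, the density of zeros; see the review \cite{BDL05}. Whether this is true in general has remained an open problem. The existence of a shape independent partition function per site heads B.~M.~McCoy's list of problems for complex activity \cite{Mc13}, see also \cite{AJ13}.

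Positive answers are known under structural assumptions: for zeros confined to the Lee--Yang circle \cite{LY52}, for non-degenerate transfer matrices of fixed size \cite{BKW78}, for tori in the Pirogov--Sinai regime \cite{BB04}, and for some hierarchical lattices \cite{BLR20}. On the negative side, closing a system up periodically may change the limit, as the chromatic zeros of paths and cycles show \cite{AH15}. Under rigid constraints, as in domino tilings, even the real free energy depends on the shape \cite{CKP01}. The systems treated below have free boundaries throughout, and their real thermodynamic limit is the usual one.

The standard example for Fisher zeros is the Ising model on $\Z^2$ with couplings $J_1,J_2>0$. Its density of zeros is customarily read off from Onsager's formula \cite{On44}; we call this measure $\nu_\On$. It lives on curves if $J_1=J_2$ \cite{Fi65}, \cite{BK74}, \cite{LW01}, and it occupies areas otherwise \cite{SK84}, \cite{SC84}. For the boundary conditions of Brascamp and Kunz the finite volume zeros are given by an exact product formula, see \cite{BK74} and, for $J_1\neq J_2$, \cite{JJK04}.

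We answer the general question in the negative, and this model already provides the counterexample (Section \ref{S5}). Let $J_1\neq J_2$ and let $D_L=\{x\in\Z^2:|x_1|+|x_2|\leq L\}$. Then no subsequence of $\nu_{D_L}$ converges to $\nu_\On$. Moreover, there are regions $D_L\subset\Lambda_L\subset D_{L+1}$ such that the zeros have no limiting distribution along $D_1,\Lambda_1,D_2,\Lambda_2,\ldots$ (Theorem \ref{Ising}). For long diagonal rectangles we find open sets, arbitrarily close to the critical point, which have positive $\nu_\On$-measure but contain only $o(|\Lambda|)$ zeros (Theorem \ref{long}). Section \ref{S6} returns to the activity plane and proves non-existence of the limit for a lattice gas with an explicit pair potential (Theorem \ref{gas}).

The proof compares two estimates. A straight diagonal side lowers $\log|f_\Lambda|$ by an amount proportional to the volume (Section \ref{S3}), while adding a suitable part of the next layer of sites restores Onsager's value (Section \ref{S4}). The first estimate rests on an imaginary gauge transformation, a device going back to \cite{SS60} and \cite{HN96}, applied to the Kac--Ward matrix. The mechanism is the geometry dependent skin effect of non-Hermitian physics \cite{ZYF22}. In that literature one finds gauges depending on the momentum along the boundary \cite{XXH24}, \cite{WP25}, and the prediction that an irregular boundary restores a universal spectrum \cite{WSW24}. The estimates of this kind that we need are proved below.

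\section{Zeros, potentials and even subgraphs\label{S2}}

\subsection{Limit potentials}

Let $u_n=V_n^{-1}\log|f_n|$, where $V_n>0$ and $f_n$ is entire with $f_n(0)=1$. We call the sequence $(u_n)$ \emph{admissible} if it is locally uniformly bounded above and converges uniformly on some disc centered at $0$. For the two models of this work, every van Hove sequence of regions gives an admissible sequence. The upper bound is immediate, and the convergence near $0$ is the standard consequence of the high temperature, respectively low activity, cluster expansion, see \cite{KP86}, \cite[Chapter 5]{FV17}.

A \emph{limit potential} of an admissible sequence is a subharmonic function on $\C$ which is the $L^1_{\mathrm{loc}}$-limit of a subsequence. Convergence of measures always means vague convergence. We use three facts.
\begin{enumerate}
\item[(P1)] Every subsequence has a further subsequence converging to a limit potential $u$. Along the latter, $\Delta u_n\to\Delta u$ and $\limsup u_n\leq u$ at every point \cite[Theorem 4.1.9]{Ho83}.
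\item[(P2)] If $\limsup u_n\leq\psi$ on an open set and $\psi$ is upper semicontinuous, then every limit potential satisfies $u\leq\psi$ on that set. Indeed, this holds almost everywhere, and hence everywhere by the sub-mean value inequality.
\item[(P3)] Two subharmonic functions on $\C$ which have the same Laplacian and agree near $0$ are equal, since they differ by a harmonic function.
\end{enumerate}

\begin{proposition}
\label{crit}For each $L\geq1$ let $(u_{L,S})_S$ be a finite family of functions with a distinguished member $u_L$. Assume that the sequence
\begin{equation}
u_1,\ u_{1,S_1},\ u_2,\ u_{2,S_2},\ \ldots\label{seq}
\end{equation}
is admissible for every choice of $(S_L)$. Assume also that, on a non-empty open set $O\subset\C$, there are continuous real functions $\psi$ and $\kappa>0$ with
\begin{equation}
\limsup_{L\to\infty}u_L\leq\psi-\kappa,\qquad
\liminf_{L\to\infty}\max_Su_{L,S}\geq\psi\label{two}
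\end{equation}
pointwise. Then $(S_L)$ can be chosen so that (\ref{seq}) has no limit at almost every point of $O$ and the Laplacians of (\ref{seq}) do not converge.
\end{proposition}

\proof Let $(z_L)$ run through a countable dense subset of $O$, taking each value infinitely often, and let $S_L$ maximize $u_{L,S}(z_L)$. The function $\bar u=\limsup u_{L,S_L}$ is at least $\psi$ on a dense subset of $O$, so its upper semicontinuous regularization is at least $\psi$ on $O$. This regularization equals $\bar u$ outside a polar set \cite[Theorem 3.4.3]{Ra95}. Hence $\bar u\geq\psi>\limsup u_L$ almost everywhere in $O$.

If the Laplacians converged, all limit potentials of (\ref{seq}) would coincide, by (P3). However, by (P1) and (P2), one of them is at most $\psi-\kappa$ on $O$, and one of them is at least $\psi(z_1)$ at $z_1$.\qed

\subsection{The Kac--Ward formula}

For a set $H$ of edges, $\mathrm{odd}(H)$ denotes the set of vertices of odd degree in $H$, and $H$ is \emph{even} if $\mathrm{odd}(H)=\emptyset$. Given finitely supported complex weights $w=(w_e)$ on the edges of $\Z^2$, put
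$$
w^H:=\prod_{e\in H}w_e,\qquad Z(w):=\sum_{H\ \mathrm{even}}w^H .
$$
For $v=(v_1,v_2)\in\C^2$ we write $v_e=v_1$ if $e$ is horizontal and $v_e=v_2$ if $e$ is vertical. Let $E(\Lambda)$ be the set of edges with both ends in $\Lambda$, and let $Z_\Lambda(v)$ be $Z(w)$ for $w_e=v_e$ on $E(\Lambda)$ and $w_e=0$ elsewhere. We denote by $\E$ the average over independent uniform signs $\sigma_x$, and set $\sigma_A=\prod_{x\in A}\sigma_x$. Then
\begin{equation}
Z^A_\Lambda(v):=\sum_{\substack{H\subset E(\Lambda)\\ \mathrm{odd}(H)=A}}v^H
=\E\Big[\sigma_A\prod_{e\in E(\Lambda)}(1+v_e\sigma_e)\Big],\label{ht}
\end{equation}
and $Z^\emptyset_\Lambda=Z_\Lambda$.

A directed edge is a pair $(x,d)$ of a site and one of the four unit lattice vectors. On functions of directed edges, the Kac--Ward operator is
$$
(\mathcal K_wf)(x,d):=f(x,d)-w_{\{x,x+d\}}\sum_{d'\neq-d}e^{i\angle(d,d')/2}f(x+d,d'),
$$
where $\angle(d,d')\in\{0,\pm\pi/2\}$ is the turning angle. Restrict it to the directed edges starting in any finite set which contains the ends of all edges of non-zero weight. The Kac--Ward formula \cite{KW52} (see \cite{Li16} for a proof) is the polynomial identity
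\begin{equation}
\det\mathcal K_w=Z(w)^2.\label{KW}
\end{equation}
On the torus $(\Z/n\Z)^2$ it takes the form \cite{Ci10}
\begin{equation}
\det\mathcal K_w=\Big(\sum_{H\ \mathrm{even}}\pm\,w^H\Big)^2,\label{KWT}
\end{equation}
where the sign depends only on the homology class of $H$ modulo $2$.

If $w_e=v_e$ on all edges, the operator acts on plane waves $\zeta_1^{x_1}\zeta_2^{x_2}$ through a $4\times4$ matrix $\widehat{\mathcal K}(\zeta_1,\zeta_2)$. Its determinant is
$$
P(\zeta_1,\zeta_2)=c-a(\zeta_1+\zeta_1^{-1})-b(\zeta_2+\zeta_2^{-1}),
$$
with
$$
a=v_1(1-v_2^2),\qquad b=v_2(1-v_1^2),\qquad c=(1+v_1^2)(1+v_2^2).
$$
These three numbers never vanish simultaneously. Onsager's formula corresponds to the upper semicontinuous function
$$
m(v):=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{i\theta_1},e^{i\theta_2})|\,d\theta_1d\theta_2 .
$$
Let $\Pi(v):=\{2as+2bt:s,t\in[-1,1]\}$, and let $\Omega\subset\C^2$ be the open set where this parallelogram is non-degenerate and contains $c$ in its interior:
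$$
\Omega:=\{v:\ \mathrm{Im}(a\bar b)\neq0,\ c=2as+2bt\hbox{ for some }s,t\in(-1,1)\}.
$$
On $\Omega$ the numbers $s,t$ are continuous functions of $v$. Since $a,b$ are linearly independent over $\R$, there is a locally uniform $\gamma>0$ such that
\begin{equation}
|P(e^{i\theta_1},e^{i\theta_2})|\geq\gamma\,|\cos\theta_1-s|.\label{low}
\end{equation}
Thus $\log|P|$ is bounded in $L^2(d\theta_1d\theta_2)$, locally uniformly in $v\in\Omega$, and $m$ is finite and continuous on $\Omega$.

\section{Straight diagonal boundaries\label{S3}}

For $x\in\R^2$ write $x^\pm=x_1\pm x_2$. For integers $1\leq L\leq N$ consider the diagonal rectangle
$$
D_{L,N}:=\{x\in\Z^2:|x^+|\leq L,\ |x^-|\leq N\}.
$$
Then $D_{L,L}=D_L$, and $|D_{L,N}|\sim2LN$ as $L\to\infty$.

Fixing the momentum $k$ along the lines $x^+=\mathrm{const}$ reduces $P$ to
$$
P(e^{ik}\zeta,\zeta)=c-p_k\zeta-q_k\zeta^{-1},\qquad p_k=ae^{ik}+b,\quad q_k=ae^{-ik}+b .
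$$
Let $\lambda_k$ be a root of largest modulus of
\begin{equation}
\lambda^2-c\lambda+p_kq_k=0,\label{quad}
\end{equation}
so that $|\lambda_k|^2\geq|p_kq_k|$. If $p_k\neq0$, the zeros of $\zeta\mapsto P(e^{ik}\zeta,\zeta)$ are obtained by dividing the roots of (\ref{quad}) by $p_k$. Jensen's formula therefore gives, for $\mu\in\R$,
\begin{eqnarray}
M_k(\mu)&:=&\frac1{2\pi}\int_0^{2\pi}\log|P(e^{ik}e^{\mu+i\varphi},e^{\mu+i\varphi})|\,d\varphi\nonumber\\
&=&\log\max\{e^\mu|p_k|,\ e^{-\mu}|q_k|,\ |\lambda_k|\},\label{jensen}
\end{eqnarray}
and the same holds if $p_k=0$. Note that $m=\frac1{4\pi}\int_0^{2\pi}M_k(0)\,dk$. For $0<\rho\leq\infty$ define
$$
g_k:=\log^+\frac{\max\{|p_k|,|q_k|\}}{|\lambda_k|}\in[0,\infty],\qquad
\delta_\rho(v):=\frac1{4\pi}\int_0^{2\pi}\min\{\rho,g_k\}\,dk .
$$
For a given $v$ there is at most one $k$ modulo $2\pi$ with $c=p_k=q_k=0$; there we set $g_k=0$. By (\ref{jensen}),
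\begin{equation}
m-\delta_\infty=\frac1{4\pi}\int_0^{2\pi}\log|\lambda_k|\,dk.\label{md}
\end{equation}

\begin{lemma}
\label{delta}The function $\delta_\rho$ is positive on $\Omega$ and vanishes wherever $c\notin\Pi(v)$. For $\rho<\infty$ it is continuous on $\C^2$.
\end{lemma}

\proof Continuity follows by dominated convergence. We have $g_k>0$ if and only if one of the polynomials $p_k\zeta^2-c\zeta+q_k$, $q_k\zeta^2-c\zeta+p_k$ has two zeros in the open unit disc. By the argument principle, this means that $c$ lies strictly inside the ellipse
$$
\mathcal E_k:=\{p_ke^{i\varphi}+q_ke^{-i\varphi}\}_{\varphi\in\R}
=\{2a\cos(\varphi+k)+2b\cos\varphi\}_{\varphi\in\R}\subset\Pi(v).
$$
This is impossible if $c\notin\Pi(v)$. If $v\in\Omega$, the real linear isomorphism $(s,t)\mapsto2as+2bt$ transforms the condition into $s^2-2st\cos k+t^2<\sin^2k$, that is,
$$
(\cos k-st)^2<(1-s^2)(1-t^2).
$$
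This holds on an open interval of values of $k$.\qed

For the application to the lattice gas we must allow modified weights near three of the four sides.

\begin{definition}
Weights $w$ supported on $E(D_{L,N})$ are called $v$-flat if $w_e=v_e$ for every $e\in E(D_{L,N})$ having an end $x$ with $x^+\geq-L+4$ and $|x^-|\leq N-4$.
\end{definition}

\begin{proposition}
\label{upper}Let $v\in\C^2$. Consider a sequence of rectangles with $L\to\infty$ and $L/N\to\alpha\in[0,1]$, carrying uniformly bounded $v$-flat weights $w$. Then, for all $0<\rho<\infty$ and $0<\varepsilon<1$,
$$
\limsup\frac{\log|Z(w)|}{2LN}\leq m(v)-\varepsilon\,\delta_\rho(v)+48\,\alpha\rho\,\varepsilon^2 .
$$
\end{proposition}

\proof We first pass to a cylinder. Put $\ell=N+2$ and let $\mathcal C$ be the quotient of the strip $\{x\in\Z^2:|x^+|\leq L\}$ by the translation $(\ell,-\ell)$. Its sites are labelled by $x_1\in\Z/\ell\Z$ and by the \emph{level} $j=x^+$, and $|\mathcal C|=(2L+1)\ell\sim2LN$. The rectangle embeds in $\mathcal C$.

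On $\ell^2(\mathcal C)\otimes\C^4$, let $\mathcal K$ be the Kac--Ward operator of $w$, extended by zero weights. Since $w$ lives on the planar rectangle, $\det\mathcal K=Z(w)^2$ by (\ref{KW}). Let $\mathcal K^0$ be the operator with weight $v_e$ on every edge of $\mathcal C$ and weight zero on the edges leaving the strip. It is the compression to $\mathcal C$ of the translation invariant operator. The Fourier transform in $x_1$ turns it into a direct sum, over $k\in\frac{2\pi}\ell\Z/2\pi\Z$, of block tridiagonal Toeplitz matrices in $j$ with symbols $\zeta\mapsto\widehat{\mathcal K}(e^{ik}\zeta,\zeta)$.

On $\mathcal C$ the coordinate $x^-$ is defined modulo $2N+4$. Eleven residues lie outside $[-N+4,N-4]$, and at most six of them occur on a given level. By flatness, $\mathcal K-\mathcal K^0$ has at most $24$ non-zero rows on each level $j\geq-L+4$. Its total rank is $O(N)$ and its norm is bounded.

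Next we conjugate. Set
$$
\mu(k):=\left\{\begin{array}{rl}-\min\{\rho,g_k\},&\hbox{if }|p_k|\geq|q_k|,\\ \min\{\rho,g_k\},&\hbox{otherwise.}\end{array}\right.
$$
This function has at most one discontinuity, because $g_k=0$ when $|p_k|=|q_k|$. From (\ref{jensen}) and $|\lambda_k|^2\geq|p_kq_k|$ we get
\begin{equation}
M_k(\mu(k))=M_k(0)-\min\{\rho,g_k\}.\label{gain}
\end{equation}
Let $W=\lfloor2\varepsilon L\rfloor$ and $h(j)=\max\{0,j-L+W\}$. Let $G$ multiply the Fourier mode $k$ on level $j$ by $e^{\mu(k)h(j)}$. Then $G$ preserves levels, is the identity on the levels $j\leq L-W$, and satisfies $\|G^{\pm1}\|\leq e^{\rho W}$.

Write $\mathcal K-\mathcal K^0=F_1+F_2$, where $F_1$ consists of the rows on the levels $j\geq L-W$. All non-zero rows and columns of $F_2$ are on levels $j\leq L-W$, so $G^{-1}F_2G=F_2$. Hence
$$
G^{-1}\mathcal KG=B+R,\qquad B:=G^{-1}\mathcal K^0G+F_2,\qquad R:=G^{-1}F_1G .
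$$
Since $|h(j+1)-h(j)|\leq1$, the norm of $B$ is bounded along the sequence. For large $L$ the rank of $R$ is at most $r:=24(W+1)$, and $\|B+R\|\leq Ce^{2\rho W}$ with $C$ independent of $L$ and $N$.

The singular values, in decreasing order, satisfy $s_{i+r}(B+R)\leq s_i(B)$. Bounding the first $r$ of them by the norm, we obtain for every $\eta>0$
$$
|\det\mathcal K|\leq\big(Ce^{2\rho W}/\eta\big)^r\det(\eta^2+B^*B)^{1/2}.
$$
Consequently,
\begin{equation}
\frac{\log|Z(w)|}{2LN}\leq48\,\alpha\rho\,\varepsilon^2+\frac1{4|\mathcal C|}\mathrm{Tr}\log(\eta^2+B^*B)+o(1).\label{reg}
\end{equation}

It remains to evaluate the trace. For a continuous function $\Phi$ on $[0,\infty)$ put
$$
I_\Phi(\mu):=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\mathrm{tr}\,\Phi(Q^*Q)\,d\varphi\,dk,\qquad
Q=\widehat{\mathcal K}\big(e^{ik}e^{\mu(k)+i\varphi},e^{\mu(k)+i\varphi}\big).
$$
We claim that
\begin{equation}
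|\mathcal C|^{-1}\mathrm{Tr}\,\Phi(B^*B)\longrightarrow(1-\varepsilon)I_\Phi(0)+\varepsilon I_\Phi(\mu).\label{szego}
\end{equation}
All norms being bounded, it suffices by the Weierstrass theorem to treat $\Phi(y)=y^n$. The term $F_2$ has bounded norm and rank $o(|\mathcal C|)$, so it may be dropped. The $k$-th summand of $G^{-1}\mathcal K^0G$ is Toeplitz below level $L-W$, with the original symbol, and Toeplitz above that level, with $\zeta$ replaced by $e^{\mu(k)}\zeta$. Take a level at distance more than $2n$ from $-L$, $L-W$ and $L$. There the diagonal block of the $n$-th power is the $\varphi$-average of $(Q^*Q)^n$, formed with $0$ or with $\mu(k)$, respectively. The two kinds of levels have limiting proportions $1-\varepsilon$ and $\varepsilon$, and the sums over $k$ are Riemann sums. This proves (\ref{szego}).

Finally take $\Phi(y)=\log(\eta^2+y)$ and let $\eta\downarrow0$. By monotone convergence and (\ref{gain}), $\frac14I_\Phi(0)\to m$ and $\frac14I_\Phi(\mu)\to m-\delta_\rho$. Together with (\ref{reg}) and (\ref{szego}) this gives the assertion.\qed

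The gain is linear in $\varepsilon$ and the loss is quadratic. The choice $\rho=1$, $\varepsilon=\delta_1/96$ (or $\varepsilon\downarrow0$ if $\delta_1=0$) yields the estimate for diamonds.

\begin{corollary}
\label{diamond}For uniformly bounded $v$-flat weights on $D_L$,
$$
\limsup_{L\to\infty}\frac{\log|Z(w)|}{2L^2}\leq m(v)-\frac{\delta_1(v)^2}{192}.
$$
\end{corollary}

\section{Indented boundaries\label{S4}}

Let $\partial D_L=\{x\in\Z^2:|x_1|+|x_2|=L\}$, a set of $4L$ sites. We show that some boundary correlation of $D_L$ escapes the loss found in Corollary \ref{diamond}. Set
$$
Y_L(v):=\max_{A\subset\partial D_L}|Z^A_{D_L}(v)|.
$$
Only sets $A$ of even cardinality contribute.

\begin{proposition}
\label{lower}For $v\in\Omega$ and $L\geq1$ one has $Y_L(v)\geq2^{-4L}e^{2L^2m(v)}$.
\end{proposition}

\proof Put the weights $v_e$ on the torus $(\Z/n\Z)^2$ and let $\Theta_n$ be the signed sum in (\ref{KWT}). By Fourier transform,
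$$
2\log|\Theta_n|=\sum_{\theta_1,\theta_2\in\frac{2\pi}n\Z/2\pi\Z}\log|P(e^{i\theta_1},e^{i\theta_2})|.
$$
Let $\theta_*=\arccos s\in(0,\pi)$. Of two consecutive integers $n$, at least one satisfies $\mathrm{dist}(n\theta_*,2\pi\Z)\geq\theta_*/2$, and we use only such $n$. Then all grid points $\theta_1$ are at distance at least $\theta_*/(2n)$ from $\pm\theta_*$. By (\ref{low}), the terms with $\theta_1$ within $\eta$ of $\pm\theta_*$ contribute $O(n^2\eta|\log\eta|+n\log n)$. The other terms form Riemann sums of a continuous function. Hence $n^{-2}\log|\Theta_n|\to m(v)$.

The graph $D_L$ has $4L^2$ edges, and its translates by the lattice spanned by $(L,L)$ and $(L,-L)$ partition the edges of $\Z^2$. With $L$ fixed, $\{0,\ldots,n-1\}^2$ contains $q\sim n^2/(2L^2)$ of these translates. They leave $O(n)$ edges of the torus uncovered, including all edges across the two seams.

Split an even subgraph $H$ of the torus into its uncovered part $H_0$ and its parts $H_1,\ldots,H_q$ in the translates. Each $A_i=\mathrm{odd}(H_i)$ lies in the boundary of the $i$-th translate. Whether $H$ is even depends only on $H_0,A_1,\ldots,A_q$, and the sign in (\ref{KWT}) depends only on $H_0$. With these data fixed, the sum over $H_1,\ldots,H_q$ factorizes. Therefore
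$$
|\Theta_n|\leq(1+|v_1|+|v_2|)^{O(n)}\big(2^{4L}Y_L(v)\big)^q .
$$
Taking logarithms and letting $n\to\infty$ completes the proof.\qed

These correlations can be recovered from partition functions with free boundary.

\begin{corollary}
\label{rough}For $v\in\Omega$,
$$
\liminf_{L\to\infty}\frac1{2L^2}\max_{S\subset\partial D_{L+1}}\log|Z_{D_L\cup S}(v)|\geq m(v).
$$
\end{corollary}

\proof Let $\Gamma$ consist of the $4L$ sites of $\partial D_{L+1}$ off the coordinate axes. They are mutually non-adjacent. Each $y\in\Gamma$ has one horizontal neighbor $y'$ and one vertical neighbor $y''$ in $D_L$, and the pairs $\{y',y''\}$ are the edges of a cycle through all of $\partial D_L$. Averaging over $\sigma_y$ in (\ref{ht}) produces the factor $1+v_1v_2\sigma_{y'}\sigma_{y''}$. Hence, for $S\subset\Gamma$,
$$
Z_{D_L\cup S}=\sum_{T\subset S}(v_1v_2)^{|T|}Z^{A(T)}_{D_L},
$$
where $A(T)$ is the symmetric difference of the pairs $\{y',y''\}$, $y\in T$. By M\"obius inversion,
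$$
(v_1v_2)^{|T|}Z^{A(T)}_{D_L}=\sum_{S\subset T}(-1)^{|T\setminus S|}Z_{D_L\cup S}.
$$
Every subset of $\partial D_L$ of even cardinality is of the form $A(T)$, and $v_1v_2\neq0$ on $\Omega$. Thus $Y_L\leq e^{O(L)}\max_S|Z_{D_L\cup S}|$, and Proposition \ref{lower} applies.\qed

\section{Fisher zeros of the Ising model\label{S5}}

Let $J_e=J_1>0$ on horizontal edges and $J_e=J_2>0$ on vertical edges. The zero field partition function with free boundary, normalized at $\beta=0$, is
$$
f_\Lambda(\beta):=\E\exp\Big(\beta\sum_{e\in E(\Lambda)}J_e\sigma_e\Big)
=Z_\Lambda(v(\beta))\prod_{e\in E(\Lambda)}\cosh\beta J_e ,
$$
where $v(\beta)=(\tanh\beta J_1,\tanh\beta J_2)$. Whenever $v(\beta)$ occurs, its poles are excluded. Onsager's potential is the subharmonic function on $\C$ given by
\begin{eqnarray*}
u_\On(\beta)&:=&\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\big|\cosh2\beta J_1\cosh2\beta J_2\\
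&&\qquad-\sinh2\beta J_1\cos\theta_1-\sinh2\beta J_2\cos\theta_2\big|\,d\theta_1d\theta_2\\
&=&\log|\cosh\beta J_1\cosh\beta J_2|+m(v(\beta)),
\end{eqnarray*}
and $\nu_\On:=\frac1{2\pi}\Delta u_\On$. Near $0$ the function $u_\On$ is harmonic, and $u_\On(0)=0$. One has the identity
$$
c-2a-2b=\omega^2,\qquad\omega:=1-v_1-v_2-v_1v_2 .
$$
On the positive axis $\omega$ has negative derivative, and its zero there is the critical point $\beta_c$.

Put $\Omega_J:=\{\beta:v(\beta)\in\Omega\}$. Consider also the open set of those $\beta$ for which the two roots of (\ref{quad}) have different moduli for every $k$, and let $U$ be its connected component containing $0$.

\begin{lemma}
\label{arc}Let $J_1\neq J_2$. Every neighborhood of $\beta_c$ contains an arc in $U$ which starts at a point where $c\notin\Pi(v)$ and ends in $\Omega_J$. In particular, $\Omega_J\neq\emptyset$.
\end{lemma}

\proof The roots of (\ref{quad}) have equal moduli exactly when $c$ lies on the segment joining $\pm2\sqrt{p_kq_k}$, the foci of $\mathcal E_k$. This segment is contained in $\Pi(v)$. If $\mathrm{Im}(a\bar b)\neq0$, it is a diagonal of $\Pi(v)$ for $\sin k=0$, and it lies in the interior of $\Pi(v)$ otherwise. So the moduli differ for all $k$ if $c\notin\Pi(v)$. They also differ if $\Pi(v)$ is non-degenerate and $c$ is a boundary point other than a vertex. For $0\leq\beta<\beta_c$ we have $a,b\geq0$ and $c>2a+2b$, hence $c\notin\Pi(v)$ and $[0,\beta_c)\subset U$.

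By symmetry assume $J_1<J_2$. Near $\beta_c$ the functions
$$
\chi:=\frac\omega{\sqrt{2b}},\qquad\frac ab=\frac{\sinh2\beta J_1}{\sinh2\beta J_2}
$$
are holomorphic and real on the real axis. Both have negative derivative at $\beta_c$, the second because $x\coth x$ is strictly increasing for $x>0$. Thus $\chi$ is a local coordinate, and $\mathrm{Im}(a/b)>0$ where $\mathrm{Im}\,\chi>0$. At such points the equation $c=2as+2bt$ has a unique real solution $(s,t)$, which is continuous and satisfies
$$
\chi^2=(s-1)\frac ab+(t-1).
$$
Follow the arc $\chi=re^{i\vartheta}$, with $r>0$ small, from $\vartheta=0$, where $\beta\in(0,\beta_c)$. For $0<\vartheta<\pi$ the sign of $s-1$ is that of $\sin2\vartheta$. Hence $c\notin\Pi(v)$ for $\vartheta<\pi/2$. At $\vartheta=\pi/2$ we have $(s,t)=(1,1-r^2)$, a boundary point which is not a vertex. So the arc remains in $U$ slightly beyond $\vartheta=\pi/2$, and there $s,t\in(-1,1)$.\qed

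The estimates of Sections \ref{S3} and \ref{S4} now combine to give the first main result.

\begin{theorem}
\label{Ising}Let $J_1\neq J_2$. Then no subsequence of $(\nu_{D_L})$ converges to $\nu_\On$. Moreover, there are sets $D_L\subset\Lambda_L\subset D_{L+1}$ such that, along the increasing van Hove sequence $D_1,\Lambda_1,D_2,\Lambda_2,\ldots$, the measures $\nu_\Lambda$ do not converge, and $u_\Lambda(\beta)$ has no limit for almost every $\beta$ in the non-empty open set $\Omega_J$.
\end{theorem}

\proof For $S\subset\partial D_{L+1}$, the set $D_L\cup S$ has $2L^2+O(L)$ sites and $2L^2+O(L)$ edges of each direction. Put $\kappa(\beta)=\delta_1(v(\beta))^2/192$. By Corollary \ref{diamond},
\begin{equation}
\limsup_{L\to\infty}u_{D_L}\leq u_\On-\kappa .\label{def}
\end{equation}
By Corollary \ref{rough}, $\liminf\max_Su_{D_L\cup S}\geq u_\On$ on $\Omega_J$. In view of Lemmas \ref{delta} and \ref{arc}, Proposition \ref{crit} applies with $O=\Omega_J$ and $\psi=u_\On$. This proves the second assertion.

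For the first, let $u$ be a limit potential of $(u_{D_L})$. By (\ref{def}) and (P2), $u\leq u_\On-\kappa$. Since $u(0)=0=u_\On(0)$, the maximum principle gives $u=u_\On$ near $0$. As $u<u_\On$ on $\Omega_J$, (P3) shows that $\Delta u\neq\Delta u_\On$. By (P1), every limit point of $(\nu_{D_L})$ has the form $\frac1{2\pi}\Delta u$.\qed

For elongated rectangles the error term in Proposition \ref{upper} disappears, and the limit can be computed on $U$.

\begin{theorem}
\label{long}Let $J_1\neq J_2$, $L\to\infty$ and $L/N\to0$. Then $u_{D_{L,N}}$ converges in $L^1_{\mathrm{loc}}(U)$ to the harmonic function
$$
u_{\mathrm d}(\beta):=\log|\cosh\beta J_1\cosh\beta J_2|+\frac1{4\pi}\int_0^{2\pi}\log|\lambda_k|\,dk ,
$$
and $\nu_{D_{L,N}}(K)\to0$ for every compact $K\subset U$. On the other hand, $\nu_\On(U\cap V)>0$ for every open neighborhood $V$ of $\beta_c$.
\end{theorem}

\proof On $U$ the root $\lambda_k$ is non-zero, holomorphic in $\beta$ and jointly continuous in $(\beta,k)$, so $u_{\mathrm d}$ is harmonic. Apply Proposition \ref{upper} with $\alpha=0$, let $\varepsilon\uparrow1$ and $\rho\uparrow\infty$, and use (\ref{md}) and (P2). This shows that every limit potential satisfies $u\leq u_{\mathrm d}$ on $U$. Equality holds at $0$, hence throughout $U$ by the maximum principle. Both convergence statements follow from (P1).

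Let $V'\subset U\cap V$ be a connected open neighborhood of the arc of Lemma \ref{arc}. If $\nu_\On(V')=0$, then $u_\On-u_{\mathrm d}=\delta_\infty\geq0$ is harmonic on $V'$. By Lemma \ref{delta} it vanishes at one end of the arc and is positive at the other. This contradicts the minimum principle.\qed

\begin{remark}
For $J_1=J_2$ one has $|p_k|=|q_k|$, so that $\delta_\rho=0$ and $\Omega_J=\emptyset$; no claim is made in that case. The regions $\Lambda_L$ in Theorem \ref{Ising} are selected by a maximization and are not described explicitly. The first assertion of that theorem and Theorem \ref{long} concern explicit regions.
\end{remark}

\section{Yang--Lee zeros of a lattice gas\label{S6}}

\subsection{The model}

The following gas is an anisotropic variant of the one solved by Fisher in \cite{Fi63}, and its reduction to Ising spins follows his idea.

We call \emph{bonds} the edges of the dual lattice $(\Z+\frac12)^2$. Each bond $\mathbf b$ is oriented to the right or upwards, from its tail $\mathbf b_-$ to its head $\mathbf b_+$. Place two sites on every horizontal bond and one site on every vertical bond. The resulting set $\mathbb L$ is $\Z^2$-periodic, with three sites per cell, and each site holds at most one particle. For distinct sites $\xi,\xi'$ on bonds $\mathbf b,\mathbf b'$, the pair potential, with the temperature absorbed, is
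$$
\phi(\xi,\xi'):=\left\{\begin{array}{cl}
+\infty,&\hbox{if }\mathbf b=\mathbf b',\ \mathbf b_+=\mathbf b'_-\hbox{ or }\mathbf b_-=\mathbf b'_+,\\
-\log2,&\hbox{if }\mathbf b\neq\mathbf b'\hbox{ have a common tail or a common head},\\
0,&\hbox{otherwise.}\end{array}\right.
$$
The grand canonical partition function of a finite set $X\subset\mathbb L$ at activity $z$ is
$$
\Xi_X(z):=\sum_{\gamma\subset X}z^{|\gamma|}\prod_{\{\xi,\xi'\}\subset\gamma}e^{-\phi(\xi,\xi')}.
$$
As before, $u_X=|X|^{-1}\log|\Xi_X|$ and $\nu_X=\frac1{2\pi}\Delta u_X$.

\begin{lemma}
\label{spin}Let $n_{\mathbf b}$ be the number of sites of $X$ on the bond $\mathbf b$. Then, with signs $\sigma$ attached to the dual lattice,
$$
\Xi_X(z)=\E\prod_{\mathbf b}\big[1+n_{\mathbf b}z(1+\sigma_{\mathbf b_-})(1-\sigma_{\mathbf b_+})\big].
$$
\end{lemma}

\proof Expanding the product gives a sum over configurations with at most one particle on each bond. A dual vertex which is the tail of $i$ and the head of $j$ occupied bonds, $i,j\leq2$, contributes $\E(1+\sigma)^i(1-\sigma)^j$. This equals $0$ if $ij>0$, equals $1$ if $i+j\leq1$, and equals $2$ in the two remaining cases. These are the Boltzmann factors of $\phi$.\qed

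\subsection{Non-existence of the limiting distribution}

Let $v(z)=(\sqrt{1+4z},\sqrt{1+8z})$ and $O:=\{z:v(z)\in\Omega\}$. Changing the sign of a square root only changes the sign of $a$ or of $b$. Hence the open set $O$ and the functions $m(v(z))$, $\delta_1(v(z))$ do not depend on the choice of the roots. At $z=-3/16$ we have
$$
v=\Big(\frac12,\frac i{\sqrt2}\Big),\qquad a=\frac34,\qquad b=\frac{3i}{4\sqrt2},\qquad c=\frac58 ,
$$
so that $(s,t)=(5/12,0)$ and $-3/16\in O$. On $O$ one has $z\neq0$ and $v_1v_2\neq0$.

Let $D_L^*=\{y\in(\Z+\frac12)^2:|y_1|+|y_2|\leq L\}$. Its $2L(L+1)$ points are the centers of the bounded faces of $D_{L+1}$. The bonds with both ends in $D^*_L$ are exactly those crossing an edge of $D_L$. Let $X_L$ be the set of all sites on these bonds, so that $|X_L|=6L^2$.

\begin{theorem}
\label{gas}There are sets $X_L\subset X'_L\subset X_{L+1}$ such that, along the increasing van Hove sequence $X_1,X'_1,X_2,X'_2,\ldots$, the measures $\nu_X$ do not converge, and $|\Xi_X(z)|^{1/|X|}$ has no limit for almost every $z$ in the non-empty open set $O$.
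\end{theorem}

\proof For each $y\in\partial D^*_L:=D^*_L\setminus D^*_{L-1}$ choose one site $\xi_y$ on the horizontal bond joining $y$ to $y+(\mathrm{sgn}\,y_1,0)$. For $S\subset\partial D_L^*$ put $X_{L,S}=X_L\cup\{\xi_y:y\in S\}\subset X_{L+1}$. By Proposition \ref{crit}, it suffices to verify (\ref{two}) for $u_{L,S}=u_{X_{L,S}}$ and $u_L=u_{X_L}$, with
$$
\psi(z)=\frac{m(v(z))-\log2}3,\qquad\kappa(z)=\frac{\delta_1(v(z))^2}{576}.
$$
Fix $z\in O$ and write $v=v(z)$. By Lemma \ref{spin}, $\Xi_{X_L}(z)=\E\,F(\sigma)$, where $F(\sigma)$ is the product of $v_e^2$ over those bonds inside $D_L^*$ whose tail carries $+$ and whose head carries $-$. Here $e$ denotes the edge of $D_L$ crossed by the bond.

We begin with the upper bound. To $\sigma\in\{\pm1\}^{D^*_L}$ associate the boundary of the union of the faces carrying $-$. This is a bijection onto the even subgraphs of $D_{L+1}$. A maximal run of minus signs in a row of $D^*_L$ accounts for two vertical edges of this subgraph. It contributes $v_2^2$ to $F$, unless it begins at the left end of the row, in which case it contributes $1$. Columns behave in the same way. Therefore
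$$
\Xi_{X_L}(z)=2^{-|D_L^*|}Z(w),
$$
where $w_e=1/v_e$ on the edges bounding a row on the left or a column from below, and $w_e=v_e$ on the rest of $E(D_{L+1})$. Each end $x$ of an inverted edge satisfies $x^+\leq-L$ or $|x^-|\geq L$. So $w$ is $v$-flat on $D_{L+1}$, and Corollary \ref{diamond} gives $\limsup u_L(z)\leq\psi(z)-\kappa(z)$.

For the lower bound, choose $A\subset\partial D_L$ of even cardinality with $|Z^A_{D_L}(v)|=Y_L(v)$. The points of $\partial D^*_L$ alternate with those of $\partial D_L$ along the curve $|x_1|+|x_2|=L$. Hence there is a configuration $\tau\in\{\pm1\}^{\partial D^*_L}$ which changes sign exactly at the points of $A$. For $\sigma$ on $D^*_L$ with boundary values $\tau$, let $H(\sigma)$ be the set of edges of $D_L$ separating opposite signs. Then $\mathrm{odd}(H(\sigma))=A$. Every subset of $E(D_L)$ with this property occurs exactly once, since two such subsets differ by the boundary of a unique union of bounded faces. Furthermore,
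$$
F(\sigma)=v^{H(\sigma)}\prod_{\mathbf b\subset D_L^*}v_e^{(\sigma_{\mathbf b_-}-\sigma_{\mathbf b_+})/2}.
$$
The last product telescopes along rows and columns. It depends only on $\tau$ and has modulus $e^{O(L)}$. By Proposition \ref{lower},
\begin{equation}
\Big|\E\Big[F(\sigma)\prod_{y\in\partial D^*_L}\mathbf 1_{\{\sigma_y=\tau_y\}}\Big]\Big|
\geq\exp\big(2L^2(m(v)-\log2)-O(L)\big).\label{fixed}
\end{equation}

The outer ends of the bonds carrying the sites $\xi_y$ are distinct and lie outside $D^*_L$. Averaging over their signs in Lemma \ref{spin} gives
$$
\Xi_{X_{L,S}}(z)=\E\Big[F(\sigma)\prod_{y\in S}\big(1+z+z\,\mathrm{sgn}(y_1)\,\sigma_y\big)\Big].
$$
Since $z\neq0$, each indicator in (\ref{fixed}) is a linear combination of $1$ and $1+z+z\,\mathrm{sgn}(y_1)\sigma_y$, with coefficients bounded in terms of $z$ alone. Expanding the product over the $4L$ points $y$ shows that the left-hand side of (\ref{fixed}) is at most $e^{O(L)}\max_S|\Xi_{X_{L,S}}(z)|$. As $|X_{L,S}|=6L^2+O(L)$, we conclude that $\liminf\max_Su_{L,S}(z)\geq\psi(z)$.\qed

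\end{document}
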